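\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\gol}{\mathcal{G}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{An elementary approach to the bi-Lagrangian curvature\\
of the space of rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Two hypersurfaces in $\R^n$ induce a bi-Lagrangian structure on the rays
  that cross them. Answering a question of Tabachnikov, Domitrz and Zubilewicz
  showed with the aid of computer algebra that this structure is never flat,
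  and that it is Ricci-flat exactly when $n=3$ and the hypersurfaces lie on one
  sphere. We give a short proof of their theorem by hand. Flatness is excluded
  in all dimensions at once by differentiating the distance function three
  times, and Ricci-flatness is decided by a single integrability condition.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{bi-Lagrangian structure}, or \emph{Lagrangian $2$-web} \cite{tab},
consists of a symplectic manifold $(M,\omega)$ and two transverse Lagrangian
foliations $\fol,\gol$ of $M$. By a theorem of Hess \cite{hess}, there is
exactly one torsion-free connection $\nabla$ on $M$ for which $\omega$, $T\fol$
and $T\gol$ are parallel. It is called the \emph{canonical connection} of the
structure.

Geometric optics supplies a natural example. A \emph{ray} is an oriented line
in $\R^n$, $n\geq2$. Recording its unit direction $p$ and its point $q$ nearest
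to the origin identifies the space of rays with $T^*S^{n-1}$, with symplectic
form $\omega=\sum_i dq_i\wedge dp_i$. Let $H,K\subseteq\R^n$ be disjoint smooth
hypersurfaces. Let $U$ be an open set of rays $\ell$ which meet them at points
$x(\ell)\in H$ and $y(\ell)\in K$ depending smoothly on $\ell$, for instance a
small neighbourhood of a ray crossing both transversely. The level sets of $x$
and of $y$ form two transverse Lagrangian foliations of $U$, and we obtain the
bi-Lagrangian structure \emph{induced by $H$ and $K$}. Its components can be
studied one at a time, and points not met by the rays play no role. We
therefore take $U$ connected, $H=x(U)$ and $K=y(U)$.

Tabachnikov \cite[I.6]{tab} asked \emph{which pairs $H,K$ make this structure
flat}. Domitrz and Zubilewicz answered with the following result.

\begin{thm}[{\cite[Theorem 2]{dz}}]
  \label{thm:main}
  The canonical connection $\nabla$ of the bi-Lagrangian structure induced by
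  disjoint hypersurfaces $H,K\subseteq\R^n$ is not flat. Its Ricci tensor
  behaves as follows.
  \begin{enumerate}[label=$(\alph*)$]
    \item For $n\neq3$ it does not vanish identically.
    \item For $n=3$ it vanishes identically if and only if $H$ and $K$ are open
      subsets of the same round sphere, whose centre and radius are arbitrary.
  \end{enumerate}
\end{thm}

The proof in \cite[Section 4.1]{dz} writes $H$ and $K$ as graphs, repeatedly
differentiates the Ricci tensor, and eliminates the derivatives of the graph
functions with a computer algebra system. The cases $n=3$, $n=5$ and
$n\neq3,5$ are handled separately, and the curvature of the spherical example
is then computed explicitly.

The purpose of this paper is to replace those calculations by two short
arguments. In both we fix a point of $H$ and use the direction of the ray as a
coordinate on $K$. The vanishing of curvature then yields a polynomial identity
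in that direction, which stays valid for \emph{all} directions, including those
of rays that miss $K$. For flatness, we evaluate the identity at two opposite
directions tangent to $H$ and reach a contradiction (Section~\ref{sec:flat}).
For Ricci-flatness with $n\geq3$, the identity says that $H$ is umbilical
(Section~\ref{sec:ricci}). For $n=2$ the two notions coincide.

Several ingredients are known. The formulae of Section~\ref{sec:prelim} for the
symplectic form and its volume appear in \cite{dz}, and those for the
connection and its Ricci tensor in \cite{vaisman}. We derive them again, so
that no result of either paper is assumed. Testing curvature by the second
derivative of a potential along a geodesic, as in Lemma~\ref{lem:curv}$(a)$, is
an idea from optimal transport, where it describes the \emph{cross-curvature}
of Kim and McCann \cite{km}. The function $\Phi$ in \eqref{eq:phi} is the
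classical density of the invariant measure on lines. Bilyk, Chang,
Hein\"avaara, Matzke and Steinerberger \cite{bchms} proved that if $\Phi$ is
constant on the $C^2$ boundary of a convex body, then the body is a ball in
$\R^3$. They too pass through umbilicity, but they obtain it by letting $y$ tend
to $x$, which is impossible for two separated hypersurface-germs. Finally,
\cite{dz} also treats a second question of Tabachnikov, on webs of tangents to
plane curves. Kurokawa \cite{kurokawa} has given another proof of that result,
and we do not consider it here.

\section{Preliminaries on the space of rays}
\label{sec:prelim}

A ray is recovered from its orientation and two of its points, so the map
$\ell\mapsto(x(\ell),y(\ell))$ is an immersion of $U$ into $H\times K$. Both
spaces have dimension $2n-2$, so it is a local diffeomorphism. Until the last
paragraph of the paper we work near one ray. We thus assume that $U=H\times K$,
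where $H,K$ have parametrizations $x(s),y(t)$ by balls in $\R^{n-1}$.
Exchanging $H$ and $K$ if necessary, we let the rays point from $y$ to $x$.
Choose unit normal fields $\nu$ on $H$ and $\mu$ on $K$, and put
\begin{equation}
  \label{eq:phi}
  r=\abs{x-y},\qquad p=\frac{x-y}{r},\qquad
  \Phi(x,y)=\frac{\abs{\ip{\nu(x)}{x-y}\ip{\mu(y)}{x-y}}}{r^{n+1}}.
\end{equation}

\begin{lem}
  \label{lem:form}
  Let $J_H(s)$ and $J_K(t)$ be the area densities of $H$ and $K$. Then
  \begin{equation}
    \label{eq:omega}
    \omega=\sum_{i,j}A_{ij}\,ds_i\wedge dt_j,\qquad
    A_{ij}=\frac{\partial^2r}{\partial s_i\,\partial t_j},\qquad
    \abs{\det A}=\Phi\,J_HJ_K.
  \end{equation}
  In particular $\Phi>0$, so every ray of $U$ is transverse to $H$ and to $K$.
\end{lem}

\begin{proof}
  Since $q=x-\ip{x}{p}p$ and $\ip{p}{dp}=0$, we have
  $\omega=d\ip{x}{dp}=-d\ip{p}{dx}$. The first two formulae follow because
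  $\ip{p}{dx}=\sum_i(\partial r/\partial s_i)\,ds_i$. If $\pi$ denotes the
  orthogonal projection onto $p^\perp$, then
  \begin{equation}
    A_{ij}=-\frac1r\Big\langle\pi\frac{\partial x}{\partial s_i},\,
      \pi\frac{\partial y}{\partial t_j}\Big\rangle.
  \end{equation}
  The projection multiplies $(n-1)$-volumes in $T_xH$ by $\abs{\ip{\nu}{p}}$
  and those in $T_yK$ by $\abs{\ip{\mu}{p}}$, which gives $\abs{\det A}$.
  This determinant is non-zero because $\omega$ is nondegenerate.
\end{proof}

The next lemma turns both curvature conditions into statements of Euclidean
geometry.

\begin{lem}
  \label{lem:curv}
  Let $\nabla$ be the canonical connection on $H\times K$.
  \begin{enumerate}[label=$(\alph*)$]
    \item If $\nabla$ is flat, then there is a curve $x(\tau)$ in $H$, with
      $\dot x\neq0$, such that $\frac{d^2}{d\tau^2}\abs{x(\tau)-y}$ does not
      depend on $y\in K$.
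    \item $\nabla$ is Ricci-flat if and only if $\Phi(x,y)=a(x)b(y)$ for some
      positive smooth functions $a,b$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Write $X_i=\partial/\partial s_i$ and $Y_j=\partial/\partial t_j$. The field
  $\nabla_{X_i}Y_j=\nabla_{Y_j}X_i$ is tangent to both foliations, hence zero.
  Put $\nabla_{X_i}X_k=\sum_l\Gamma_{ik}^lX_l$. From $\nabla\omega=0$ and the
  definition of the curvature $R$ we get
  \begin{equation}
    \label{eq:gamma}
    X_iA_{kj}=\sum_l\Gamma_{ik}^lA_{lj},\qquad
    R(Y_j,X_i)X_k=\sum_l(Y_j\Gamma_{ik}^l)\,X_l.
  \end{equation}

  $(a)$ If $R=0$, the $\Gamma_{ik}^l$ depend on $s$ only. Take a local solution
  $s(\tau)$ of the geodesic equation
  $\ddot s_l=-\sum_{i,k}\Gamma_{ik}^l\dot s_i\dot s_k$ with $\dot s\neq0$.
  By \eqref{eq:omega} and \eqref{eq:gamma},
  \begin{equation}
    \frac{\partial}{\partial t_j}\frac{d^2}{d\tau^2}\,r(s(\tau),t)
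    =\sum_{i,k}(X_iA_{kj})\,\dot s_i\dot s_k+\sum_lA_{lj}\ddot s_l=0.
  \end{equation}

  $(b)$ The operator $R(X_i,X_k)$ annihilates every $Y_j$, preserves the span
  of the $X_l$, and is skew with respect to $\omega$. Hence it is zero. The map
  $Z\mapsto R(Z,W)X_i$ takes values in that span, so its trace $\Rc(W,X_i)$ can
  be computed there. We obtain $\Rc(X_k,X_i)=0$ and, using
  $\Gamma_{ki}^k=\Gamma_{ik}^k$,
  \begin{equation}
    \Rc(Y_j,X_i)=-Y_j\sum_k\Gamma_{ik}^k
    =-Y_j\operatorname{tr}\big((X_iA)A^{-1}\big)
    =-Y_jX_i\log\abs{\det A}=-Y_jX_i\log\Phi.
  \end{equation}
  The same holds with the foliations exchanged. Thus $\Rc=0$ exactly when
  $\log\Phi$ is the sum of a function of $s$ and a function of $t$.
\end{proof}

\section{Two problems on the curvature of the space of rays}

\subsection{Flatness}
\label{sec:flat}

\begin{thm}
  \label{thm:flat}
  For every $n\geq2$, the canonical connection on $H\times K$ is not flat.
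\end{thm}

\begin{proof}
  Suppose it is flat, and take the curve $x(\tau)$ of
  Lemma~\ref{lem:curv}$(a)$. Then $\ddot r=c(\tau)$ for all $y\in K$.
  Differentiate $r^2=\abs{x-y}^2$ twice and three times in $\tau$, and
  substitute $x-y=rp$ and $\dot r=\ip{\dot x}{p}$. This gives
  \begin{align}
    r\,\big(c-\ip{\ddot x}{p}\big)&=\abs{\dot x}^2-\ip{\dot x}{p}^2,
      \label{eq:second}\\
    r\,\big(\dot c-\ip{\dddot x}{p}\big)
      &=3\big(\ip{\dot x}{\ddot x}-c\ip{\dot x}{p}\big).
      \label{eq:third}
  \end{align}
  Eliminating $r$, we find
  \begin{equation}
    \label{eq:cubic}
    \big(\dot c-\ip{\dddot x}{p}\big)\big(\abs{\dot x}^2-\ip{\dot x}{p}^2\big)
    =3\big(\ip{\dot x}{\ddot x}-c\ip{\dot x}{p}\big)
      \big(c-\ip{\ddot x}{p}\big).
  \end{equation}

  Fix $\tau$. As $y$ runs through $K$, the direction $p$ fills an open subset
  of $S^{n-1}$, because the rays are transverse to $K$. Both sides of
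  \eqref{eq:cubic} are polynomials in $p$ with coefficients independent of $y$.
  Since $S^{n-1}$ is connected, \eqref{eq:cubic} holds for every unit vector
  $p$ by analyticity. Take $p=\pm\dot x/\abs{\dot x}$ and write
  $\alpha=\ip{\dot x}{\ddot x}/\abs{\dot x}$. The identity becomes
  \begin{equation}
    0=\mp3\abs{\dot x}\,(c\mp\alpha)^2.
  \end{equation}
  The two signs together give $c=\alpha=0$, and this holds for every $\tau$.

  Now \eqref{eq:third} says that $\dddot x$ is orthogonal to an open set of
  directions, so $\dddot x=0$. Differentiating $\ip{\dot x}{\ddot x}=0$ then
  yields $\ddot x=0$. By \eqref{eq:second}, $p$ is parallel to $\dot x$, which
  contradicts the transversality of the rays to $H$.
\end{proof}

\subsection{Ricci-flatness}
\label{sec:ricci}

\begin{thm}
  \label{thm:ricci}
  Let $n\geq3$. The canonical connection on $H\times K$ is Ricci-flat if and
  only if $n=3$ and $H,K$ lie on a common sphere.
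\end{thm}

\begin{proof}
  If $H,K$ lie on a sphere of radius $\rho$, then
  $\abs{\ip{\nu}{x-y}}=\abs{\ip{\mu}{x-y}}=r^2/(2\rho)$, so
  \begin{equation}
    \label{eq:sphere}
    \Phi=\frac{r^{3-n}}{4\rho^2}.
  \end{equation}
  For $n=3$ this is constant, and Lemma~\ref{lem:curv}$(b)$ gives $\Rc=0$.
  For the converse, assume that $\Phi(x,y)=a(x)b(y)$.

  \medskip\noindent
  $(1)$ \emph{The function $\Phi$ is constant, and each of $H,K$ lies on a
  sphere or a hyperplane.}

  Fix $x\in H$ and put $T=T_xH$. Let $S=d\nu_x$ be the shape operator, a
  symmetric endomorphism of $T$, and let $\lambda\in T$ be the gradient of
  $\log a$ at $x$. For $y\in K$ define $w\neq0$ and $\xi\in T$ by
  \begin{equation}
    \label{eq:central}
    w\,(x-y)=\nu+\xi,\qquad\text{so that}\qquad
    w=\frac1{\ip{\nu}{x-y}},\quad w^2r^2=1+\abs{\xi}^2.
  \end{equation}
  The map $y\mapsto\xi$ is a central projection from $x$. It is a local
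  diffeomorphism, since the rays are transverse to $K$. We may therefore regard
  $y$ and $w$ as functions of $\xi$ on an open subset of $T$. Differentiating
  the first equality in \eqref{eq:central} with respect to $\xi$ in a direction
  $e\in T$ gives $dw(e)\,(x-y)-w\,dy(e)=e$. Since $dy(e)$ is orthogonal to
  $\mu=\mu(y)$,
  \begin{equation}
    \label{eq:dw}
    dw(e)=\frac{\ip{\mu}{e}}{\ip{\mu}{x-y}}.
  \end{equation}
  On the other hand, differentiating $\log\Phi=\log a+\log b$ with respect to
  $x$ in the direction $e$, with $y$ fixed, gives
  \begin{equation}
    \frac{\ip{Se}{x-y}}{\ip{\nu}{x-y}}+\frac{\ip{\mu}{e}}{\ip{\mu}{x-y}}
    -(n+1)\frac{\ip{e}{x-y}}{r^2}=\ip{\lambda}{e}.
  \end{equation}
  By \eqref{eq:central} and \eqref{eq:dw}, this is the equation
  \begin{equation}
    dw=w\,\theta+\eta,\qquad\text{where}\quad
    \theta=(n+1)\frac{\ip{\xi}{d\xi}}{1+\abs{\xi}^2},\quad
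    \eta=\ip{\lambda-S\xi}{d\xi}.
  \end{equation}
  The forms $\theta$ and $\eta$ are closed, the latter because $S$ is
  symmetric. Applying $d$ gives $0=dw\wedge\theta=\eta\wedge\theta$, that is,
  \begin{equation}
    (\lambda-S\xi)\wedge\xi=0.
  \end{equation}
  This polynomial identity holds on an open set, so its linear and quadratic
  parts vanish separately on all of $T$. As $\dim T\geq2$, the linear part
  gives $\lambda=0$. The quadratic part says that every non-zero vector is an
  eigenvector of $S$, so $S$ is scalar.

  Since $x$ was arbitrary, $a$ is constant and $d\nu=\kappa\,dx$ for a function
  $\kappa$ on $H$. Applying $d$ gives $d\kappa\wedge dx=0$, so $\kappa$ is
  constant, again because $\dim H\geq2$. Then $\nu-\kappa x$ is constant, and
  $H$ is an open subset of a sphere or hyperplane $\hat H$. By symmetry, $b$ is
  constant and $K$ is an open subset of a sphere or hyperplane $\hat K$.

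  \medskip\noindent
  $(2)$ \emph{The hypersurfaces $\hat H$ and $\hat K$ are the same sphere, and
  $n=3$.}

  Let $C>0$ be the value of $\Phi$. By analyticity, the equality
  \begin{equation}
    \label{eq:global}
    \ip{\nu(x)}{x-y}^2\,\ip{\mu(y)}{x-y}^2=C^2\abs{x-y}^{2n+2}
  \end{equation}
  extends from $H\times K$ to the connected manifold $\hat H\times\hat K$. Its
  left-hand side is at most $\abs{x-y}^4$, so $C\abs{x-y}^{n-1}\leq1$
  throughout. Hence $\hat H$ and $\hat K$ are bounded, and both are spheres.

  A point $y$ strictly outside $\hat H$ lies on the tangent hyperplane to
  $\hat H$ at some $x\neq y$. For this pair only the left-hand side of
  \eqref{eq:global} could vanish, so $y\notin\hat K$. Thus $\hat K$ lies in the
  closed ball bounded by $\hat H$. The same is true with the spheres exchanged,
  so $\hat H=\hat K$. Finally, $r$ is not constant on $H\times K$ by
  \eqref{eq:omega}, while $\Phi$ is. Formula \eqref{eq:sphere} forces $n=3$.
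\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Theorem~\ref{thm:flat}, applied near any ray of $U$, shows that $\nabla$ is
  not flat. If $n=2$, then $U$ is a surface and
  $R(X,Y)Z=\Rc(Y,Z)X-\Rc(X,Z)Y$, so $\nabla$ is not Ricci-flat either. If
  $n\geq3$, Theorem~\ref{thm:ricci} shows that $\nabla$ is Ricci-flat exactly
  when $n=3$ and, for every $\ell\in U$, the germs of $H$ at $x(\ell)$ and of
  $K$ at $y(\ell)$ lie on a common sphere. A sphere is determined by any of its
  open pieces, so this sphere is a locally constant function of $\ell$. Since
  $U$ is connected, it is the same for all rays.
\end{proof}

\end{document}
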